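\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\allowdisplaybreaks

\begin{document}

\title{Absence of self-similar vacuum formation and global strong solutions for the one-dimensional compressible Navier-Stokes equations with viscosity more degenerate than the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Navier-Stokes equations with viscosity $\rho^\alpha$ and pressure $\rho^\gamma$ in the range $\alpha>\gamma\geq1$, where global regularity for large data is an open problem. For all these exponents we prove that a classical solution cannot reach vacuum with a nontrivial asymptotic self-similar profile. The rates may be arbitrary powers with slowly varying corrections, and no symmetry, smallness or finite energy is assumed. The proof rests on a localized, scale invariant Oleinik estimate for the effective velocity and on a new differential inequality for the profile. We also obtain global strong solutions for arbitrarily large data when $\alpha-\gamma$ is small in terms of the data. The full regularity problem is not settled here.
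\end{abstract}

\section{Introduction}

The motion of a barotropic viscous gas on the real line is governed by:
\begin{equation}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)-\p_x(\rho^\alpha\p_xu)+\p_x\rho^\gamma=0,\\
(\rho,u)_{|t=0}=(\rho_0,u_0),
\end{cases}
\label{NS}
\end{equation}
where $\rho>0$ is the density, $u$ is the velocity, $\alpha\geq0$ and $\gamma\geq1$. The main obstacle to global regularity is the possible appearance of vacuum in finite time. A basic tool for studying it is the effective velocity
\[
v=u+\rho^{\alpha-2}\p_x\rho,
\]
whose kinetic energy enters the Bresch-Desjardins entropy \cite{BD}.

Global strong solutions with large data were obtained by Kanel \cite{Ka} for $\alpha=0$, by Mellet and Vasseur \cite{MV} for $\alpha<\frac12$, and by Haspot \cite{H} for $\frac12<\alpha\leq1$. Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} treated $\alpha\leq\gamma\leq\alpha+1$ under a sign condition on the effective flux (see also \cite{KV}). Burtea and Haspot \cite{BH} then covered the whole range $\frac12<\alpha\leq\gamma$ with no sign condition. They introduced an effective pressure and used it to propagate an upper bound of Oleinik type on $\p_xv$. Recently Pescatore \cite{P} reached all exponents for the system with a sufficiently strong linear damping. For the undamped system (\ref{NS}) we know of no global regularity result for large data when
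\begin{equation}
\delta:=\alpha-\gamma>0.
\label{range}
\end{equation}

Let us describe the difficulty. In the mass coordinate $y$, with $\tau=1/\rho$ and $\theta=\rho^\alpha/\alpha$, the effective pressure of \cite{BH} is
\[
Y=\p_yv-F(\tau),\qquad F(\tau)=\frac{\gamma}{1+\delta}\tau^{1+\delta},
\]
and it satisfies (see the Appendix):
\begin{equation}
\p_tY+\gamma\tau^\delta Y=-\gamma\tau^\delta F(\tau)+\delta\gamma\,\tau^{\alpha+\delta}(\p_y\theta)^2.
\label{Y}
\end{equation}
Under (\ref{range}) the last term has the unfavourable sign. Moreover, even a bound on $Y$ would only give $\frac{d}{dt}\max\tau\lesssim(\max\tau)^{1+\delta}$, which allows blow-up. This reflects the invariance of (\ref{NS}) under the scaling associated with
\begin{equation}
\rho=(T-t)^{a}R\Big(\frac{x}{(T-t)^k}\Big),\quad u=(T-t)^{k-1}U\Big(\frac{x}{(T-t)^k}\Big),\qquad a=\frac1\delta,\quad k=1+\frac{\gamma-1}{2\delta}.
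\label{exact}
\end{equation}
This ansatz describes formation of vacuum exactly when $\delta>0$. Both the energy and the Bresch-Desjardins entropy of the region $|x|\lesssim(T-t)^k$ then tend to zero, so neither of them rules it out.

Self-similar collapse is the first scenario to examine in such a situation. For the incompressible equations it was excluded by Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak \cite{NRS}, and in asymptotic form in \cite{Ch,HL}. For three-dimensional compressible flows it does occur, along a profile of the Euler equations \cite{MRRS}. One should therefore also consider rates other than (\ref{exact}), for which some terms of the equation disappear in the limit. In one dimension, Guo and Jiang \cite{GJ} and Li, Chen and Xie \cite{LCX} excluded exactly self-similar solutions with finite energy, and we refer to \cite{GIL1,GIL2} for related results on heat-conducting fluids. However, the rescaling (\ref{exact}) magnifies the energy, so the blow-up profile of a finite energy solution need not have finite energy.

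Our main result excludes asymptotically self-similar formation of vacuum in the whole range (\ref{range}), at arbitrary rates. The proof has two ingredients. First, we localize (\ref{Y}) around the singular particle. There the bad term can be absorbed, and we obtain an Oleinik estimate which survives the rescaling. It says that the profile of $\theta$ is semiconcave at the origin. Second, we find a quantity $\mathcal F$, built from the profile and its first two derivatives, whose sign propagates outwards (see (\ref{defF}) and (\ref{key})). Semiconcavity provides the correct sign at the origin. This forces a nonconstant profile to come arbitrarily close to vacuum on one side.

Our second result is more elementary. It shows that, for any given smooth data, global existence persists some way beyond the line $\alpha=\gamma$.

These results fall short of global regularity for all $\alpha>\gamma$ and all data. In particular they do not exclude a singularity whose rescaled profile keeps oscillating. Under (\ref{range}) low density means high Reynolds number. The general question is thus close to that of vacuum formation for the isentropic Euler equations \cite{LS}, where the optimal lower bound is known for classical solutions \cite{GC} but shocks remain a major difficulty.

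\section{Main results}

We call $(\rho,u)$ a classical solution on $[0,T)\times\R$ if $\rho>0$ and if $\rho$, $u$ and their derivatives $\p_t$, $\p_x$, $\p_{xx}$ are continuous. Throughout, $\sigma(t)=T-t$.

\begin{theorem}
\label{theo1}
Let $\alpha>\gamma\geq1$ and let $(\rho,u)$ be a classical solution of (\ref{NS}) on $[0,T)\times\R$. Let $\varrho>0$, $\ell>0$ and $X$ be $C^1$ functions on $[0,T)$ such that, as $t\to T$:
\begin{equation}
\frac{\sigma\varrho'}{\varrho}\to-a,\qquad\frac{\sigma\ell'}{\ell}\to-k,\qquad\frac{\sigma}{\ell}\big(u(t,X)-X'\big)\to U_0,
\label{rates}
\end{equation}
for some $a>0$, $k\geq0$ and $U_0\in\R$. Assume that:
\begin{equation}
\frac{\rho(t,X(t)+\ell(t)\zeta)}{\varrho(t)}\longrightarrow R(\zeta)\quad\mbox{locally uniformly in }\zeta\in\R,\qquad\inf_\R R>0.
\label{conv}
\end{equation}
Then $R$ is constant, and:
\begin{equation}
\ell^2=o\big(\sigma\varrho^{\alpha-1}+\sigma^2\varrho^{\gamma-1}\big).
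\label{small}
\end{equation}
\end{theorem}

\begin{remark}
Condition (\ref{rates}) allows all powers $\varrho=\sigma^a$, $\ell=\sigma^k$, with or without logarithmic corrections. Its last part holds when $X$ is a particle path, and also when the rescaled velocity converges. The condition $\inf R>0$ is automatic if $\varrho(t)$ is comparable to $\inf_x\rho(t,x)$.
\end{remark}

\begin{remark}
By (\ref{small}), a constant profile can appear only on a scale negligible with respect to the larger of the viscous and acoustic lengths. At the scale (\ref{exact}) the relation (\ref{small}) fails, so there is no profile at all. In particular (\ref{NS}) has no classical solution of the form (\ref{exact}) with $\inf R>0$, whatever the growth of $R$ and $U$ at infinity.
\end{remark}

To state the second result, let $e(\tau)=\int_1^\tau(1-s^{-\gamma})\,ds\geq0$ and:
\[
E=1+\int_\R\rho_0\Big(u_0^2+v_0^2+e\big(\tfrac1{\rho_0}\big)\Big)dx,\qquad N=2+\sup_\R\frac1{\rho_0}+\sup_\R\frac{(\p_xv_0)_+}{\rho_0}.
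\]

\begin{theorem}
\label{theo2}
For every $\gamma\geq1$ there is a constant $C=C(\gamma)$ with the following property. Let $(\rho_0-1,u_0)\in H^3(\R)^2$ with $\inf\rho_0>0$, and assume that:
\begin{equation}
0<(\alpha-\gamma)\,N^Ce^{CE^2}\leq1.
\label{NSm}
\end{equation}
Then the strong solution of (\ref{NS}) is global, with $(\rho-1,u)\in C(\R^+,H^3(\R)^2)$, and on $\R^+\times\R$:
\[
\frac1\rho\leq N^Ce^{CE^2},\qquad\frac{\p_xv}{\rho}\leq N^Ce^{CE^2}.
\]
\end{theorem}

\begin{remark}
For fixed data, $E$ and $N$ stay bounded as $\alpha$ decreases to $\gamma$. Hence every such datum, however large, satisfies (\ref{NSm}) on an interval of exponents $\alpha>\gamma$. The condition is in the spirit of the one of Nishida and Smoller \cite{NiS}, where $\gamma-1$ is small in terms of the data.
\end{remark}

Sections \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{theo1} and \ref{theo2}. The Lagrangian identities that we use are derived in the Appendix.

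\section{Proof of Theorem \ref{theo1}}
\label{s3}

\subsection{Rescaling around the singular particle}

Set $A=1/\varrho$, $L=\varrho\ell$ and $b=a+k>0$, so that:
\begin{equation}
\frac{\sigma A'}{A}\to a,\qquad\frac{\sigma L'}{L}\to-b.
\label{AL}
\end{equation}
The mass coordinate $y_c(t)$ of the point $X(t)$ satisfies $y_c'=-\rho(u-X')$, hence $\sigma y_c'/L\to-R(0)U_0$. By (\ref{AL}) we have $\int_t^TL/\sigma\sim L(t)/b$. Therefore $y_c$ has a limit, which we take as the origin of the $y$ axis, and $y_c/L\to\xi_0:=R(0)U_0/b$.

The value of $y/L$ at the point $X+\ell\zeta$ thus converges, locally uniformly, to $\xi_0+\int_0^\zeta R$. This map is an increasing homeomorphism of $\R$. So (\ref{conv}) becomes:
\begin{equation}
\frac{\tau(t,L(t)\xi)}{A(t)}\longrightarrow V(\xi)\quad\mbox{locally uniformly on }\R,
\label{convL}
\end{equation}
where $V(\xi_0+\int_0^\zeta R)=1/R(\zeta)$. The function $V$ is continuous, positive and bounded. We must show that it is constant.

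We introduce the scales $B$ of $\p_y\theta$ and $\Gamma$ of $\p_{yy}\theta$, together with two dimensionless numbers:
\[
B=\frac{A^{-\alpha}}{L},\qquad\Gamma=\frac{A^{-\alpha}}{L^2},\qquad I=\frac{A^{1+\alpha}L^2}{\sigma},\qquad\Pi=\sigma A^\delta.
\]
Here $I$ compares inertia with viscosity and $\Pi$ compares pressure with viscosity. We also put:
\[
n=\alpha a,\qquad\omega=2b-n,\qquad\Theta=\frac{V^{-\alpha}}{\alpha}.
\]
For $t_1$ close to $T$ and $s<0$ define:
\[
\hat\tau(s,\eta)=\frac{\tau(T+\sigma(t_1)s,L(t_1)\eta)}{A(t_1)},\qquad\hat u(s,\eta)=\frac{u(T+\sigma(t_1)s,L(t_1)\eta)}{B(t_1)},
\]
and $\hat\theta=\hat\tau^{-\alpha}/\alpha$, $\hat p=\hat\tau^{-\gamma}$. With $I$ and $\Pi$ evaluated at $t_1$, system (\ref{lag}) reads:
\begin{equation}
I\p_s\hat\tau=\p_\eta\hat u,\qquad\p_s\hat u+\p_\eta(\p_s\hat\theta+\Pi\hat p)=0,
\label{resc}
\end{equation}
and in particular, in the sense of distributions:
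\begin{equation}
I\p_{ss}\hat\tau+\p_{\eta\eta}(\p_s\hat\theta+\Pi\hat p)=0.
\label{wave}
\end{equation}
By (\ref{AL}) and (\ref{convL}), as $t_1\to T$:
\begin{equation}
\hat\tau\longrightarrow\tau^*(s,\eta):=|s|^{-a}V(\eta|s|^{-b})\quad\mbox{locally uniformly on }(-\infty,0)\times\R.
\label{lim}
\end{equation}
Since $\tau^*>0$, we may pass to the limit in each term of (\ref{wave}). We distinguish two cases, according to whether $I+\Pi$ stays bounded or not.

\subsection{The inviscid regimes}

Assume that $I+\Pi\to\infty$ along a sequence $t_1\to T$. After extraction, $I/(I+\Pi)\to\vartheta\in[0,1]$, and:
\[
\vartheta\,\p_{ss}\tau^*+(1-\vartheta)\,\p_{\eta\eta}(\tau^*)^{-\gamma}=0.
\]
If $\vartheta=1$, the continuous function $\tau^*$ is affine in $s$ for every $\eta$, which is false at $\eta=0$. If $\vartheta=0$, then $V^{-\gamma}$ is affine and positive on $\R$, so $V$ is constant.

Let $0<\vartheta<1$. We have $\sigma\frac{d}{dt}\log(I/\Pi)\to(1+\gamma)a+2-2b$. This limit vanishes, since otherwise $I/\Pi$ would tend to $0$ or to $\infty$. After a dilation of $\xi$, the profile therefore solves the equation of the next lemma, and this case cannot occur.

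\begin{lemma}
Let $a,b>0$. No continuous positive function on $\R$ satisfies, in the sense of distributions:
\begin{equation}
(V^{-\gamma})''+b^2\xi^2V''+b(b+2a+1)\xi V'+a(1+a)V=0.
\label{euler}
\end{equation}
\end{lemma}

\begin{proof}
Set $m=V^{-\gamma}+b^2\xi^2V$ and $\Delta=\gamma V^{-\gamma-1}-b^2\xi^2$. From (\ref{euler}):
\[
m''=b(3b-2a-1)\xi V'+\big(2b^2-a(1+a)\big)V.
\]
Thus $m\in C^1(\R)$, and $m$ is $C^{j+1}$ wherever $V$ is $C^j$. By the implicit function theorem, $V$ is smooth on the open set $\{\Delta>0\}$, which contains $0$. The function $H=2b^2\xi V-m'$ is continuous on $\R$, and on $\{\Delta>0\}$ we have:
\begin{gather}
H=\Delta V',\qquad H'=a(1+a)V+b(2a+1-b)\xi V',\label{H}\\
\Delta V''=a(1+a)V+b(2a+1+b)\xi V'+\gamma(\gamma+1)V^{-\gamma-2}(V')^2.\label{convex}
\end{gather}
Changing $\xi$ into $-\xi$ if necessary, assume $V'(0)\geq0$. By (\ref{convex}), $V$ is increasing and convex for $\xi>0$ as long as $\Delta>0$. Hence $\Delta$ has a first positive zero $\xi_s$.

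Let $m_*(\xi)=\min_{z>0}(z^{-\gamma}+b^2\xi^2z)$, a smooth function of $\xi>0$. We have $m\geq m_*$, with equality at $\xi_s$, where the minimizer is $V(\xi_s)$. It follows that $m'(\xi_s)=m_*'(\xi_s)=2b^2\xi_sV(\xi_s)$, that is $H(\xi_s)=0$.

Integrating (\ref{H}) from $\xi$ to $\xi_s$ gives $H(\xi)\leq C(V(\xi_s)-V(\xi))$ on $[0,\xi_s)$. On the other hand, $\Delta(\xi)\geq c(V(\xi_s)-V(\xi))$. So $V'=H/\Delta$ is bounded on $[0,\xi_s)$, and consequently $\Delta\leq C(\xi_s-\xi)$. Now (\ref{convex}) yields $V''\geq c/(\xi_s-\xi)$, which contradicts the boundedness of $V'$.
\end{proof}

\subsection{A scale invariant Oleinik estimate}

In this subsection and the next one, $I$ and $\Pi$ are bounded as $t\to T$. Since $\sigma I'/I\to1+a-\omega$, we must have:
\begin{equation}
\omega\geq1+a.
\label{omega}
\end{equation}
As $\sigma\Gamma'/\Gamma\to\omega>1$, for $t'\leq t$ both close to $T$ we get:
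\begin{equation}
L(t)\leq L(t'),\qquad\frac{\Gamma(t')}{\Gamma(t)}\leq\frac{\sigma(t)}{\sigma(t')}.
\label{mono}
\end{equation}
Our hypotheses say nothing on the velocity away from the curve $X$. We therefore begin by estimating
\[
\Lambda(t)=\frac1{B(t)}\operatorname*{osc}_{|y|\leq L(t)}u(t,y).
\]

\begin{lemma}
\label{lemu}
For all $t_1$ close to $T$ we have $\int_{t_1}^{(t_1+T)/2}\Lambda^2\,dt\leq C\sigma(t_1)$.
\end{lemma}

\begin{proof}
By (\ref{lim}), $\hat\tau$ and $1/\hat\tau$ are bounded on $\mathcal Q=[-2,-\frac14]\times[-2,2]$, uniformly in $t_1$. By (\ref{resc}) there is a function $\Phi$ on $\mathcal Q$ with $\p_\eta\Phi=-\hat u$ and $\p_s\Phi=\p_s\hat\theta+\Pi\hat p$. It satisfies:
\begin{equation}
\p_{\eta\eta}\Phi=-I\p_s\hat\tau,\qquad I\p_s\Phi=\hat\tau^{-\alpha-1}\p_{\eta\eta}\Phi+I\Pi\hat p.
\label{Phi}
\end{equation}
Let $\bar\Phi(\eta)$ be the average of $\Phi$ in $s$. The formula for $\p_s\Phi$ gives $|\Phi-\bar\Phi|\leq C$, and the first equation of (\ref{Phi}) gives $|\bar\Phi''|\leq C$. Subtracting an affine function of $\eta$ does not affect (\ref{Phi}), so we may assume $|\Phi|\leq C$.

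Take $\chi\in C_c^\infty$ supported in the interior of $\mathcal Q$, with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,-\frac12]\times[-1,1]$. Set:
\[
D_1=\iint\chi^2(\p_\eta\Phi)^2,\qquad D_2=\iint\chi^4(\p_{\eta\eta}\Phi)^2.
\]
An integration by parts gives $D_1\leq C(D_2^{1/2}+D_1^{1/2})$, so $D_1\leq C(1+D_2^{1/2})$. We multiply the second equation of (\ref{Phi}) by $\chi^4\p_{\eta\eta}\Phi$ and use:
\[
\iint\chi^4I\p_s\Phi\,\p_{\eta\eta}\Phi=2I\iint\chi^3\p_s\chi\,(\p_\eta\Phi)^2-4\iint\chi^3\p_\eta\chi\,\p_\eta\Phi\,(I\p_s\Phi).
\]
Replacing $I\p_s\Phi$ in the last integral by means of (\ref{Phi}), we obtain:
\[
D_2\leq C\big(D_1+D_1^{1/2}(1+D_2^{1/2})+D_2^{1/2}\big)\leq C(1+D_2^{3/4}).
\]
Hence $D_2\leq C$. No lower bound on $I$ has been used. Finally $\p_\eta\hat u=-\p_{\eta\eta}\Phi$, while $L(t)\leq L(t_1)$ and $B(t)$ is comparable to $B(t_1)$ for $t_1\leq t\leq(t_1+T)/2$. The lemma follows from the Cauchy-Schwarz inequality.
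\end{proof}

\begin{proposition}
\label{oleinik}
There exist $r>0$, $t_0<T$ and $C$ such that:
\begin{equation}
\p_yv(t,y)\leq C\,\Gamma(t)\qquad\mbox{for }t_0\leq t<T,\quad|y|\leq\tfrac r2L(t).
\label{ol}
\end{equation}
\end{proposition}

\begin{proof}
Let $\varepsilon\in(0,1]$, to be fixed below. By (\ref{convL}) and the continuity of $V$, we can choose $r\in(0,1]$ and $t_0$ such that for $t\geq t_0$:
\begin{equation}
\operatorname*{osc}_{|y|\leq rL(t)}\theta(t,y)\leq\varepsilon A(t)^{-\alpha}.
\label{osc}
\end{equation}
We take $t_0$ so close to $T$ that (\ref{mono}) and Lemma \ref{lemu} apply and that $\tau\leq CA$ for $|y|\leq L$. The constants $C$ below do not depend on $\varepsilon$, $r$ or $t_0$. Note that $F(\tau)\leq CA^{1+\delta}=CI\Pi\,\Gamma\leq C\Gamma$ for $|y|\leq L$. Define:
\[
d(t,y)=r-\frac{|y|}{L(t)},\qquad Z(t)=\frac1{\Gamma(t)}\sup_{|y|<rL(t)}d(t,y)^2\,Y_+(t,y).
\]
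The function $Z$ is continuous on $[t_0,T)$.

We first estimate the bad term of (\ref{Y}). Fix $(t,y)$ with $d=d(t,y)>0$ and let $0<\mu\leq d/2$. On the interval $|y'-y|\leq\mu L$ we have $\p_yv\leq\Gamma(4Zd^{-2}+C)$. Since $\p_y\theta=v-u$, for $y-\mu L\leq y'\leq y$ we get:
\[
\p_y\theta(y)\leq\p_y\theta(y')+\mu B(4Zd^{-2}+C)+B\Lambda.
\]
We average in $y'$ and use (\ref{osc}). Arguing in the same way on $[y,y+\mu L]$ for the lower bound, we find:
\[
\frac{|\p_y\theta(y)|}{B}\leq\frac\varepsilon\mu+\mu(4Zd^{-2}+C)+\Lambda.
\]
The choice $\mu=\frac d2\sqrt{\varepsilon/(1+Z)}$ leads to:
\begin{equation}
d^2(\p_y\theta)^2\leq CB^2(\varepsilon Z+1+\Lambda^2).
\label{grad}
\end{equation}

Next, (\ref{Y}) implies:
\[
Y_+(t,y)\leq Y_+(t_0,y)+\delta\gamma\int_{t_0}^t\tau^{\alpha+\delta}(\p_y\theta)^2(t',y)\,dt'.
\]
By (\ref{mono}) we have $d(t,y)\leq d(t',y)$ for $t'\leq t$. Moreover $A^{\alpha+\delta}B^2=\Pi\,\Gamma/\sigma$. Multiplying by $d(t,y)^2/\Gamma(t)$ and using (\ref{grad}) and (\ref{mono}), we deduce:
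\[
Z(t)\leq Z(t_0)+C\sigma(t)\int_{t_0}^t\frac{\varepsilon Z+1+\Lambda^2}{\sigma^2}\,dt'.
\]
We have $\sigma(t)\int_{t_0}^t\sigma^{-2}\leq1$. Summing Lemma \ref{lemu} over the intervals where $\sigma/\sigma(t_0)\in[2^{-j-1},2^{-j}]$ gives $\sigma(t)\int_{t_0}^t\Lambda^2\sigma^{-2}\leq C$. Therefore:
\[
Z(t)\leq Z(t_0)+C+C\varepsilon\sup_{[t_0,t]}Z.
\]
With $C\varepsilon\leq\frac12$, the function $Z$ is bounded on $[t_0,T)$. This gives (\ref{ol}), with a constant which now depends on $r$ and $t_0$.
\end{proof}

\subsection{A Liouville theorem for the profile}

Take a sequence $t_1\to T$ along which $I\to I_*\geq0$ and $\Pi\to\Pi_*\geq0$. Since $\sigma I'/I\to1+a-\omega$ and $\sigma\Pi'/\Pi\to a\delta-1$, we have:
\begin{equation}
I_*>0\ \Longrightarrow\ \omega=1+a,\qquad\qquad\Pi_*>0\ \Longrightarrow\ a\delta=1.
\label{index}
\end{equation}
Passing to the limit in (\ref{wave}), we get in $\mathcal D'(\R)$:
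\begin{equation}
\big(n\Theta-b\xi\Theta'-\Pi_*V^{-\gamma}\big)''=I_*\big((1+a)D+b\xi D'\big),\qquad D=aV+b\xi V'.
\label{profile}
\end{equation}
The right-hand side is a linear combination of $(\xi^2V)''$, $(\xi V)'$ and $V$. Integrating twice, we see that $\xi\Theta'$ is a continuous function on $\R$. By induction, $V$ is smooth on $\R\setminus\{0\}$. In addition $\xi V$ is locally Lipschitz on $\R$, so $D$ is a locally bounded function.

After rescaling, (\ref{ol}) is an upper bound on $\p_{\eta\eta}\hat\theta+I\p_s\hat\tau$. In the limit it gives $\Theta''+I_*D\leq C$ on $(-\frac r2,\frac r2)$, and therefore:
\begin{equation}
\Theta''\leq C\quad\mbox{in the sense of distributions near }\xi=0.
\label{semi}
\end{equation}

\begin{remark}
The bound (\ref{semi}) cannot be dispensed with. For instance, when $I_*=\Pi_*=0$ the function $\Theta=1+|\xi|^{n/b}$ solves (\ref{profile}) and the corresponding $V$ is bounded. It violates (\ref{semi}) because $n/b<2$.
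\end{remark}

\begin{proposition}
\label{liouville}
Assume (\ref{omega}) and (\ref{index}). A continuous, positive and bounded solution $V$ of (\ref{profile}) which satisfies (\ref{semi}) is constant.
\end{proposition}

\begin{proof}
\textit{Step 1: the key identity.} We work on $\xi>0$ and write $\dot f=b\xi f'$. Set:
\[
Q=-\Theta'=V^{-\alpha-1}V',\qquad h=\frac{b\xi V^\alpha Q}{a},\qquad G=\frac{V^\alpha Q^2}{a},\qquad\lambda=\frac{b^2\xi^2V^\alpha}{a},
\]
\[
\kappa=\Pi_*\gamma V^\delta,\qquad J=I_*aV,\qquad K=\kappa-\lambda J.
\]
Then $\lambda G=h^2$ and $D=aV(1+h)$. Using (\ref{index}) for $\dot\kappa$, we have:
\begin{equation}
\begin{gathered}
\dot V=ahV,\qquad\dot J=ahJ,\qquad\dot\kappa=h\kappa,\\
\dot h=h(b+nh)+\lambda Q',\qquad\dot G=nhG+2hQ'.
\end{gathered}
\label{dots}
\end{equation}
The left-hand side of (\ref{profile}) equals $b\xi Q''+(\omega+\kappa)Q'+\kappa G$. The right-hand side equals $J\big[(1+h)(1+a+ah)+\dot h\big]$. Hence:
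\begin{equation}
b\xi Q''=-(\omega+K)Q'-\kappa G+J\big[(1+h)(1+a+ah)+h(b+nh)\big].
\label{Q}
\end{equation}
The term $-\kappa G$ is the trace of the bad term of (\ref{Y}). To compensate for it we introduce:
\begin{equation}
\mathcal F=(1+h)Q'+\kappa G-Jh^2=(1+h)Q'+KG.
\label{defF}
\end{equation}
From (\ref{dots}) and (\ref{Q}):
\begin{align*}
\dot{\mathcal F}={}&\lambda(Q')^2+\big[h(b+nh)-(1+h)\omega+(h-1)K\big]Q'+(nh-1)\kappa G\\
&+J\big[(1+h)^2(1+a+ah)+h(1-h)(b+nh)-ah^3\big].
\end{align*}
Where $h>-1$ we substitute $Q'=(\mathcal F-KG)/(1+h)$. Among the terms free of $\mathcal F$, those which are quadratic in $K$ add up to:
\[
K^2G\Big(\frac{h^2}{(1+h)^2}-\frac{h-1}{1+h}\Big)=\frac{K^2G}{(1+h)^2}.
\]
In the one which is linear in $K$ we write $KG=\kappa G-Jh^2$. Using $\omega+n=2b$ and $\omega J=(1+a)J$, we arrive at:
\begin{equation}
\dot{\mathcal F}+\mathcal A\mathcal F=\frac{\lambda\mathcal F^2+K^2G}{(1+h)^2}+\kappa G\,\frac{(\omega-1)+(b-1)h}{1+h}+J\Big[(1+2h)(1+a+ah)+\frac{h(b+nh)}{1+h}\Big],
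\label{key}
\end{equation}
with:
\[
\mathcal A=\omega-\frac{h(b+nh)}{1+h}+K\frac{1+h^2}{(1+h)^2}.
\]
The quantities $\lambda$, $G$, $\kappa$ and $J$ are nonnegative, and $\omega>1$. If $\kappa\neq0$, then $n=\alpha/\delta>1$, so that $b=(\omega+n)/2>1$. Hence there is $h_0\in(0,\frac12]$, depending only on the exponents, such that:
\begin{equation}
b\xi\mathcal F'+\mathcal A\mathcal F\geq0\qquad\mbox{wherever }h>-h_0.
\label{ineq}
\end{equation}

\textit{Step 2: the sign of $\mathcal F$.} By (\ref{semi}), $\Theta$ is Lipschitz near $0$ and has one-sided derivatives with $\Theta'(0^-)\geq\Theta'(0^+)$. Our assumptions are invariant under $\xi\mapsto-\xi$, so we may assume that $Q(0^+)\geq0$.

As $\xi\to0^+$, $Q$ is bounded, $h\to0$ and $\mathcal A\to\omega+\kappa(0)>1$. Also $Q'\geq-C$ by (\ref{semi}), so $\mathcal F$ is bounded from below. Suppose that $\mathcal F(\xi_1)<0$ for some $\xi_1$ so small that $h>-h_0$ and $\mathcal A\geq1$ on $(0,\xi_1]$. Integrating (\ref{ineq}) towards the origin gives:
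\[
\mathcal F(\xi)\leq\mathcal F(\xi_1)\,(\xi_1/\xi)^{1/b}\longrightarrow-\infty\qquad(\xi\to0^+),
\]
a contradiction. Thus $\mathcal F\geq0$ near $0^+$. By (\ref{ineq}) this remains true on the largest interval $(0,\xi^*)$ on which $h>-h_0$.

\textit{Step 3: conclusion.} Since $V$ is bounded, (\ref{defF}) and $\mathcal F\geq0$ give on $(0,\xi^*)$:
\begin{equation}
Q'\geq-2\kappa G\geq-C_0Q^2
\label{ric}
\end{equation}
for some constant $C_0>0$. As $Q(0^+)\geq0$, we get $Q\geq0$. Hence $h\geq0$ on $(0,\xi^*)$, and so $\xi^*=\infty$. If $Q(\xi_1)>0$ at some point, (\ref{ric}) implies:
\[
Q(\xi)\geq\frac1{Q(\xi_1)^{-1}+C_0(\xi-\xi_1)}\qquad(\xi\geq\xi_1).
\]
Then $\int_{\xi_1}^\infty Q=\infty$, which is incompatible with $\Theta>0$. Therefore $\Theta$ is constant on $[0,\infty)$. It follows that $\Theta'(0^-)\geq\Theta'(0^+)=0$. The reflected profile thus also satisfies $Q(0^+)\geq0$, and $\Theta$ is constant on $(-\infty,0]$ as well.
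\end{proof}

\subsection{End of the proof}

In every possible case $V$, and therefore $R$, is constant. It remains to prove (\ref{small}). We have:
\[
\frac{\ell^2}{\sigma\varrho^{\alpha-1}+\sigma^2\varrho^{\gamma-1}}=\frac I{1+\Pi}.
\]
Suppose that $(1+\Pi)/I$ is bounded along a sequence $t_1\to T$. We divide (\ref{wave}) by $I$ and pass to the limit. Since $\tau^*=|s|^{-a}V$ does not depend on $\eta$, we obtain $\p_{ss}\tau^*=0$. This is false because $a>0$, and Theorem \ref{theo1} is proved.

\section{Proof of Theorem \ref{theo2}}
\label{s4}

We use the following continuation criterion \cite[Theorem 3]{BH}, which is the version on the line of \cite[Theorem 1.1]{CDNP}.

\begin{theorem}
\label{cont}
Let $\alpha>\frac12$, $\gamma\geq\max(1,\alpha-\frac12)$ and $(\rho_0-1,u_0)\in H^3(\R)^2$ with $\inf\rho_0>0$. Then (\ref{NS}) has a strong solution on a maximal interval $[0,T^*)$. For every $T<T^*$ it satisfies $(\rho-1,u)\in C([0,T],H^3(\R)^2)$, $u\in L^2(0,T;H^4(\R))$ and $1/\rho\in L^\infty([0,T]\times\R)$. If $T^*<\infty$, then $1/\rho$ is unbounded on $[0,T^*)\times\R$.
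\end{theorem}

We may assume $\delta\leq\frac12$, so that Theorem \ref{cont} applies. In this section constants depend only on $\gamma$. We set $m(t)=\sup_y\tau(t,y)$.

\subsection{Time spent at low density}

The energy and Bresch-Desjardins identities (\ref{energy}) give:
\begin{equation}
\sup_{t<T^*}\int_\R\Big(\frac{u^2}2+e(\tau)\Big)dy\leq E,\qquad\int_0^{T^*}\!\!\int_\R\Big(\frac{(\p_yu)^2}{\tau^{\alpha+1}}+\gamma\tau^\delta(\p_y\theta)^2\Big)dy\,dt\leq2E.
\label{bounds}
\end{equation}
As in \cite{LLX,P}, we use the last term to control the low values of the density. Let $\mathcal B=\{t<T^*:m(t)\geq2\}$. Since $\tau\to1$ at infinity, for $t\in\mathcal B$ there is an interval on which $\frac32\leq\tau\leq2$, with these two values taken at the endpoints. By (\ref{bounds}) its length is at most $CE$. The Cauchy-Schwarz inequality then gives $\int\tau^\delta(\p_y\theta)^2dy\geq c/E$, and consequently:
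\begin{equation}
|\mathcal B|\leq C_1E^2.
\label{bad}
\end{equation}

\subsection{Estimates for the effective pressure and for $1/\rho$}

Put $\bar m=2Ne^{4\gamma C_1E^2}$. If the constant in (\ref{NSm}) is large enough, then $\bar m^\delta\leq2$. Assume that $m\leq\bar m$ on $[0,t_1]$. From (\ref{bounds}):
\[
\int_0^{t_1}\|u\|_{L^\infty}^4\,dt\leq C\int_0^{t_1}\|u\|_{L^2}^2\|\p_yu\|_{L^2}^2\,dt\leq CE^2\bar m^{\alpha+1}.
\]
For fixed $y$ and $t\leq t_1$ consider the average:
\[
\mathcal Mf(t)=\int_0^t\gamma\tau^\delta(t')\exp\Big(-\int_{t'}^t\gamma\tau^\delta\Big)f(t')\,dt'.
\]
Its kernel has integral at most $1$ and $L^2$ norm at most $\sqrt\gamma$. Hence $\mathcal M(u^2)\leq CE\bar m^{(\alpha+1)/2}$.

By (\ref{v}), $v=\exp(-\int_0^t\gamma\tau^\delta)\,v_0+\mathcal Mu$. This is a convex combination, so $v^2\leq v_0^2+\mathcal M(u^2)$. The bound $\p_yv_0\leq N$ implies $\|v_0\|_{L^\infty}^3\leq3N\|v_0\|_{L^2}^2\leq3NE$. Altogether:
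\[
\mathcal M\big((\p_y\theta)^2\big)=\mathcal M\big((v-u)^2\big)\leq CE\bar m^{(\alpha+1)/2}.
\]
We integrate (\ref{Y}) and use $(3\alpha+1)/2\leq3\gamma$. Enlarging the constant in (\ref{NSm}) if needed, we obtain on $[0,t_1]\times\R$:
\[
Y\leq N+\delta\bar m^\alpha\mathcal M\big((\p_y\theta)^2\big)\leq N+C\delta E\bar m^{3\gamma}\leq2N.
\]
Thus $\p_yv\leq2N+2\gamma m$.

When $m(t)>N$, the maximum of $\tau$ is attained. At such a point $\p_{yy}\theta\geq0$, so $\p_t\tau=\p_yv-\p_{yy}\theta\leq\p_yv$. The Lipschitz function $\tilde m=\max(m,N)$ therefore satisfies $\tilde m'\leq4\gamma\tilde m\,\mathbf 1_{\mathcal B}$ almost everywhere. By (\ref{bad}):
\[
m\leq Ne^{4\gamma C_1E^2}=\frac{\bar m}2\qquad\mbox{on }[0,t_1].
\]
By continuity these bounds hold on all of $[0,T^*)$. Theorem \ref{cont} gives $T^*=\infty$, which completes the proof.

\section{Appendix}

We collect here the Lagrangian identities used above. The mass equation says that $dy=\rho\,dx-\rho u\,dt$ is a closed form, and this defines the mass coordinate $y$. In the variables $(t,y)$, with
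\[
\tau=\frac1\rho,\qquad p=\tau^{-\gamma},\qquad\theta=\frac{\tau^{-\alpha}}\alpha,
\]
system (\ref{NS}) becomes $\p_t\tau=\p_yu$, $\p_tu+\p_yp=\p_y(\tau^{-\alpha-1}\p_yu)$. Since $\p_t\theta=-\tau^{-\alpha-1}\p_yu$, it can be written:
\begin{equation}
\p_t\tau=\p_yu,\qquad\p_tu+\p_y(\p_t\theta+p)=0.
\label{lag}
\end{equation}
The effective velocity is $v=u+\p_y\theta$, and $\p_yp=\gamma\tau^\delta\p_y\theta$. Hence:
\begin{equation}
\p_tv=-\p_yp=-\gamma\tau^\delta(v-u).
\label{v}
\end{equation}
Differentiating in $y$ and using $\p_y\tau=-\tau^{\alpha+1}\p_y\theta$, we get:
\[
\p_t\p_yv=-\gamma\tau^\delta(\p_yv-\p_t\tau)+\delta\gamma\,\tau^{\alpha+\delta}(\p_y\theta)^2.
\]
For a classical solution the right-hand side is continuous, so this identity holds pointwise. Since $F'(\tau)=\gamma\tau^\delta$, it is the same as (\ref{Y}).

Finally, for the solutions of Theorem \ref{cont}, we multiply the equations for $u$ and $v$ by $u$ and $v$ respectively and use $\p_te(\tau)=(1-p)\p_yu$. This gives:
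\begin{equation}
\begin{aligned}
\frac d{dt}\int_\R\Big(\frac{u^2}2+e(\tau)\Big)dy&=-\int_\R\frac{(\p_yu)^2}{\tau^{\alpha+1}}\,dy,\\
\frac d{dt}\int_\R\Big(\frac{v^2}2+e(\tau)\Big)dy&=-\int_\R\gamma\tau^\delta(\p_y\theta)^2\,dy.
\end{aligned}
\label{energy}
\end{equation}

\end{document}
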